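\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Recognizing Subcubic String Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string graph is an intersection graph of curves in the plane. Recognizing
string graphs is \NP-complete, even for graphs of bounded degree, while the
case of maximum degree three has remained open. We show that subcubic string
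graphs can be recognized in polynomial time. Equivalently, one can decide in
polynomial time whether a subcubic graph becomes planar after contracting a
matching.

The proof starts from the parity conditions that separating cycles impose on
crossings. They form a linear system, in which we have to find a solution that
is a matching. We show that a sufficiently connected string graph splits into
small pieces whose attachments stay uncrossed, and that each piece interacts
with the rest through at most two bits. The matching can then be found with
2-SAT.
\end{abstract}

\paragraph{Declaration of generative AI use}
This manuscript was written by an AI system. No proof in it relies on a
computation.

\section{Introduction}

Representing vertices by curves and edges by intersections is one of the oldest
ways to relax planarity. A graph is a \df{string graph} if its vertices can be
assigned curves in the plane so that two curves intersect exactly when the two
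vertices are adjacent. The class goes back to work on circuit
layout~\cite{Sin66,EET76}. Its recognition problem is \NP-hard~\cite{Kra91} and
belongs to \NP~\cite{SSS03}.

Hardness persists when the maximum degree is bounded by a constant~\cite{MP19},
whereas every graph of maximum degree two is a string graph. The first
nontrivial case is that of \df{subcubic} graphs, whose maximum degree is at most
three. Not all of them are string graphs, as the $1$-subdivision of $K_{3,3}$
shows. The following question is listed as open in two recent papers.

\begin{problem}[\cite{CEF25,PS26}]\label{prob}
What is the complexity of recognizing subcubic string graphs?
\end{problem}

The closest earlier work is by Chudnovsky, Eppstein, and Fischer~\cite{CEF25}.
They proved that a subcubic graph $G$ is a string graph if and only if it has a
matching $M$ such that $G/M$ is planar. The edges of $M$ correspond to the pairs
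of curves that cross; all other adjacent curves merely touch. From this they
derived a linear-time algorithm for subcubic graphs of bounded treewidth.
Problem~\ref{prob} was later shown to be equivalent to recognizing which linear
$3$-uniform hypergraphs of maximum degree two have a planar
support~\cite[Proposition~6.2]{PS26}.

We settle Problem~\ref{prob} by proving that subcubic string graphs can be
recognized in polynomial time (Theorem~\ref{thm:main}). The hypergraph problem is
therefore polynomial as well. Our result classifies the problem but does not
give a practical algorithm: the exponent depends on a constant for which we have
only an existence proof.

Our use of prescribed uncrossed edges follows Pupyrev's work on the smallest cubic non-1-planar
graphs~\cite{Pup26}. There, a small subgraph is contracted, prescribed edges are
required to stay uncrossed (\emph{flexibility}), and the subgraph is then
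redrawn inside a disk, using only the order of its attachments. Impossible
crossings are excluded by a parity argument on separating cycles, which Pupyrev
attributes to M\"unch et al. Our argument for curves has similar ingredients. Separating cycles
tell us which edges can never be in $M$. We then partition the graph into disks
with at most six attachments, all of this kind. The order of the attachments
can change only by exchanging disjoint consecutive pairs, so a disk has at most
three bits of freedom. The main step is to prove that, if it has three, then
they are equal. All constraints between disks are thus binary.

Three further tools come from elsewhere. Expressing planarity problems by linear
equations over $\F$ is the Hanani--Tutte method~\cite{Tut70,Sch13}. Our form of
these equations extends the description, for planar graphs, of $2$-cycles by
pairs of disjoint cycles or faces~\cite{vdH07,BF09}. Finally, a theorem of
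Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ18} lets us assume that
every cut of constant size has a side of constant size.

Section~\ref{sec:pre} collects the tools and defines the linear system.
Section~\ref{sec:structure} proves the decomposition, and
Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:disc} lists open
questions.

\section{Preliminaries}\label{sec:pre}

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in
$X$, and let $d(X)=|\delta(X)|$ be the \df{cut size} of $X$. Contractions keep
parallel edges. A matching $M$ is \df{planarizing} if $G/M$ is planar.

\begin{fact}[\cite{CEF25}]\label{fact:cef}
A subcubic graph is a string graph if and only if it has a planarizing matching.
\end{fact}

We solve a slightly more general problem. An \df{instance} $(G,L)$ consists of a
subcubic multigraph and a set $L$ of prescribed, or \df{locked}, edges. A
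\df{solution} is a planarizing matching that avoids $L$.

\begin{lemma}\label{lem:3con}
Every instance reduces in polynomial time to linearly many instances whose
graphs are simple, cubic, and $3$-edge-connected.
\end{lemma}

\begin{proof}
The two sides of a cut with at most one edge can be solved independently. So let
$G$ be $2$-edge-connected, and suppose that $\delta(X)=\{ab,a'b'\}$ with
$a,a'\in X$. Form $G_1=G[X]+aa'$ and $G_2=(G-X)+bb'$, and lock the two new edges.
Solutions of $G_1$ and $G_2$ combine to a solution of $G$: embed both
contractions with the new edge on the outer face and reconnect them.

Conversely, let $M$ be a solution of $G$, and let $M_1$ be its part inside $X$.
As $M$ is a matching, it identifies two vertices of $X$ only through an edge of
$M_1$. Since $G-X$ is connected, $G_1/M_1$ is, up to a loop, a minor of $G/M$.
The same holds for $G_2$. Repeating the reduction leaves graphs with at most two
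vertices, which are planar, and graphs of the stated kind.
\end{proof}

The \df{parity vector} of a drawing records, for each pair of independent edges,
the number of their crossings modulo two. For an edge $e$ and a vertex $v$ not on
$e$, let $\varphi_{e,v}$ be the indicator vector of the independent pairs
$\{e,f\}$ with $v\in f$.

\begin{fact}[Hanani--Tutte; see \cite{Tut70,Sch13}]\label{fact:ht}
The parity vectors of the drawings of a graph form exactly one coset of the span
of the vectors $\varphi_{e,v}$. The graph is planar if and only if this coset
contains zero.
\end{fact}

Let $G$ be simple and cubic. For every edge $g$, fix two independent edges $e_g$
and $f_g$, one at each end of $g$. Define
\[
\cS=\Bigl\{t\in\F^{E(G)}:\ \sum_g t_g\,\one_{\{e_g,f_g\}}
\text{ is the parity vector of a drawing of }G\Bigr\}.
\]
By Fact~\ref{fact:ht}, $\cS$ is empty or an affine space. Gaussian elimination
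decides whether given values of some coordinates extend to a vector of $\cS$.

\begin{lemma}\label{lem:system}
Let $M$ be a matching of a simple cubic graph $G$.
\begin{enumerate}[(i)]
\item If $\one_M\in\cS$, then $M$ is planarizing.
\item If $M$ is an inclusion-minimal planarizing matching, then $\one_M\in\cS$.
Moreover, in every embedding of $G/M$, the edges coming from the two ends of each
$g\in M$ alternate around the contracted vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a drawing that witnesses $\one_M\in\cS$, and contract each $g\in M$
by pulling one end along $g$. Let $e,f$ be independent in $G/M$. They now follow
two disjoint paths of $G$, consisting of $e$, of $f$, and of incident edges of
$M$. No pair of edges, one from each path, equals $\{e_g,f_g\}$ with $g\in M$,
because $e_g$ and $f_g$ are outside $M$ and adjacent in $G/M$. Hence $e$ and $f$
cross evenly, and Fact~\ref{fact:ht} applies.

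For (ii), a vertex without alternation could be expanded without a crossing,
contrary to minimality. A vertex with alternation can be expanded inside a small
disk with a single crossing, between $e_g$ and $f_g$.
\end{proof}

A graph is \df{$(s,c)$-unbreakable} if it has no separation $(X,Y)$ with
$|X\cap Y|\le c$, $|X\setminus Y|>s$, and $|Y\setminus X|>s$.

\begin{fact}[{\cite[Theorem~1]{LRSZ18}}]\label{fact:lrsz}
Let $\psi$ be a sentence of counting monadic second-order logic about a graph
with a distinguished edge set. For every $c$ there is an $s$ such that, if $\psi$
can be decided on $(s,c)$-unbreakable graphs in time $O(n^p)$ for some $p>4$,
then it can be decided on all graphs in time $O(n^p)$.
\end{fact}

For $s\ge4$, we call $G$ \df{$s$-solid} if it is simple, cubic, and
$3$-edge-connected, has more than $200s$ vertices, and every cut with at most
$12$ edges has a side with at most $s$ vertices.

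\section{Solid String Graphs Split into Pieces with Two Bits}\label{sec:structure}

This section proves the following decomposition.

\begin{theorem}\label{thm:structure}
For every $s$ there is a $k$ with the following property. The vertices of every
$s$-solid string graph $G$ can be partitioned into \df{units} of at most $2s$
vertices, and there is a family of affine functions on $\cS$, called \df{bits},
each depending on at most $k$ coordinates and belonging to two units, such that:
\begin{enumerate}[(i)]
\item every vector of $\cS$ vanishes on the edges between different units;
\item the nonconstant bits of a unit include at most two distinct functions
on~$\cS$;
\item if a vector $t^A\in\cS$ is chosen for every unit $A$, and every bit has the
same value on the vectors of its two units, then $\cS$ contains the vector that
equals $t^A$ inside each unit $A$ and zero elsewhere.
\end{enumerate}
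\end{theorem}

Here is an outline. We fix one planarizing matching and describe all other
vectors of $\cS$ relative to its embedding (Section~\ref{sec:equations}). An edge
whose value can change is then always part of a short closed curve. It follows
that every connected group of such edges lies behind a cut of size at most six
(Section~\ref{sec:blocks}). We merge these groups until they interact only
through disjoint pairs of edges, and show that the only unit using three such
pairs is a triangle (Section~\ref{sec:units}).

\subsection{Separating-Cycle Equations}\label{sec:equations}

Fix an $s$-solid string graph $G$, an inclusion-minimal planarizing matching $M$,
and a plane embedding $H$ of $G/M$. The graph $H$ is loopless and
$3$-edge-connected. It has \df{$3$-vertices} and \df{$4$-vertices}, according to
degree, and we identify the $4$-vertices with the edges of $M$. As $H$ has no cut
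vertex, its faces are bounded by cycles. Two faces share at most one edge. We
treat a face as a vertex set when we say that it meets, or is contained in,
another set.

An edge $f$ of $H$ has \df{type} $(3,3)$, $(4,3)$, or $(4,4)$, according to the
degrees of its ends. Its two incident faces are its \df{side faces}. The other
faces at an end $u$ of $f$ are the \df{end faces} of $f$ at $u$; there is one at
a $3$-vertex and there are two at a $4$-vertex.

A \df{gap} is a pair $\{U,V\}$ of distinct faces with no common edge. An edge
\df{spans} the gap if $U$ is an end face at one of its ends and $V$ is an end face
at the other. A $4$-vertex spans the gap if $U$ and $V$ are opposite at it.

By Lemma~\ref{lem:system}, $\cK=\{t+\one_M: t\in\cS\}$ is a linear space.

\begin{lemma}\label{lem:equations}
A vector $x$ belongs to $\cK$ if and only if there are values
$y_{u,h},y_{u,h'}\in\F$ for every $4$-vertex $u$ and its two pairs $h,h'$ of
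opposite faces such that
\begin{align}
y_{u,h}+y_{u,h'}&=x_u+\sum_{f\ni u\text{ of type }(4,3)}x_f
&&\text{for every $4$-vertex $u$,}\label{eq:vertex}\\
\sum_{f\text{ spans }h}x_f+\sum_{u\text{ spans }h}y_{u,h}&=0
&&\text{for every gap $h$.}\label{eq:gap}
\end{align}
In \eqref{eq:gap}, an edge is counted once for each choice of end faces that
gives $h$.
\end{lemma}

For two disjoint faces, equation \eqref{eq:gap} says that their boundary cycles
cross an even number of times.

\begin{proof}
A linear form that vanishes on all $\varphi_{e,v}$ is the same as a symmetric
matrix $B$, indexed by $E(G)$, whose rows lie in the cycle space $Z$ of $G$ and
which satisfies $B(e,f)=0$ whenever $e$ and $f$ have a common end. Thus $x\in\cK$
if and only if $\sum_g x_gB(e_g,f_g)=0$ for all such $B$. Since rows are cycles,
$B(e_g,f_g)$ does not change when $e_g$ or $f_g$ is replaced by the third edge at
the same end of $g$.

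We determine these matrices. Every face $F$ lifts to a cycle $z_F$ of $G$, which
by alternation contains the edges of $M$ at all $4$-vertices of $F$. All but one
of these cycles form a basis of $Z$. Hence
$B=\sum_{F,F'}\beta(F,F')\,z_F\otimes z_{F'}$ for a symmetric $\beta$ that
vanishes on the omitted face. For an edge $e$ with side faces $F,F'$, we have
$0=B(e,e)=\beta(F,F)+\beta(F',F')$. So $\beta$ has zero diagonal.

Let $F_1,F_2,\ldots$ be the faces around a vertex, and write
$\beta_{ij}=\beta(F_i,F_j)$. The condition on adjacent edges reads
$\beta_{12}+\beta_{23}+\beta_{31}=0$ at a $3$-vertex, and
\[
\beta_{13}+\beta_{24}=\beta_{23}+\beta_{41}=\beta_{12}+\beta_{34}
\]
at a $4$-vertex. In particular, $\beta$ sums to zero around every face of the
dual graph. There is therefore a function $\gamma$ with
$\beta(F,F')=\gamma(F)+\gamma(F')$ whenever $F$ and $F'$ share an edge. Adding
$\gamma(F)+\gamma(F')$ to all entries of $\beta$ does not change $B$, as
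$\sum_Fz_F=0$. So the matrices $B$ are exactly those given by a function $\beta$
that vanishes outside the gaps and has $\beta_{13}=\beta_{24}$ at every
$4$-vertex $u$. Call this common value $\kappa_u$.

For the edge $g\in M$ at $u$, we get $B(e_g,f_g)=\kappa_u$. For an edge $g$ of
$H$, use the edge opposite to $g$ at a $4$-vertex, and the edge on a fixed side
face of $g$ at a $3$-vertex. Then $B(e_g,f_g)$ is the sum of $\beta(U,V)$ over all
choices of end faces at the two ends, plus $\kappa_u$ if $g$ has type $(4,3)$ with
$4$-vertex $u$. The resulting linear form in $\beta$ vanishes under the
constraints $\beta_{13}=\beta_{24}$ if and only if it is a linear combination of
them. This is what \eqref{eq:vertex} and \eqref{eq:gap} express.
\end{proof}

\subsection{Building Blocks}\label{sec:blocks}

From now on, vertex sets are taken in $H$. A set is \df{small} if it has cut size
at most $12$ and at most $s$ vertices. Since $G$ is $s$-solid, every set of cut
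size at most $12$ is small or has a small complement. In particular, such a set is
small as soon as it has at most $50s$ vertices. We use this without comment when
taking unions of a few small sets.

An edge $f$ of $H$ is \df{active} if $x_f=1$ for some $x\in\cK$. A set $X$ is
\df{closed} if $\delta(X)$ has no active edge, and \df{light} if it is small and
$d(X)\le5$. A \df{cluster} is the vertex set of a component of the spanning
subgraph of active edges. A cluster is \df{heavy} if it lies in no closed light
set.

Let $f=uv$ be active, and let $U\ne V$ be end faces at $u$ and $v$. If $U$ and
$V$ meet, each common vertex is a \df{partner} of $f$ for $U,V$. If they are
disjoint, then by \eqref{eq:gap} another active edge spans $\{U,V\}$, and each
such edge is a partner. A partner $\pi$ gives a simple closed curve that runs
along $f$, through $V$ to $\pi$, along $\pi$, and through $U$ back to $u$. The
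passage through a face is omitted if its two ends coincide.

The vertices on either side of the curve form a set of cut size at most eight, so
exactly one side is small. We call it the \df{inner} side. The \df{pocket}
consists of the vertices on the curve and on its inner side. Only vertices on the
curve have neighbors outside the pocket. Every face other than $U$ and $V$ lies on
one side of the curve. Hence the pocket contains a side face of $f$, and each of
its vertices, except possibly a vertex partner, lies on a face contained in the
pocket.

A \df{patch} is a small set that is a union of faces.

\begin{lemma}\label{lem:patch}
Let $T$ be a small set with $d(T)\le6$ that contains a cycle through a vertex $w$.
Then $w$ lies in a patch $S$ with $d(S)\le d(T)$, and equality holds only if
$S=T$.
\end{lemma}

\begin{proof}
Let $C$ be the $2$-edge-connected component of $H[T]$ containing $w$. A component
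of $H[T\setminus C]$ has at most one edge to $C$, and therefore at least two edges
in $\delta(T)$. So $d(C)\le d(T)$, strictly if $C\ne T$. The graph $H-C$ has at
most two components. If it has two, one is small, and adding it to $C$ gives a set
of cut size three, which is bridgeless by $3$-edge-connectivity. Let $S$ be the
resulting set. The connected graph $H-S$ lies in one face of $H[S]$. Every vertex
of $S$ is incident with a second face of $H[S]$, and this is a face of $H$.
\end{proof}

The next lemma shows that a patch can swallow the active edges leaving it without
increasing its cut size.

\begin{lemma}\label{lem:growth}
Let $S$ be a patch with $d(S)\le6$, and call the ends outside $S$ of the active
edges of $\delta(S)$ \df{tips}. For every active edge $f=ua$ with $u\in S$ and
$a\notin S$, choose a face $U\subseteq S$ at $u$, and choose a partner for $U,V$
for every end face $V$ at $a$. Let $S^+$ be the union of $S$ and all these
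pockets. Then $S^+$ is a patch and $d(S^+)\le d(S)$. The inequality is strict in
each of the following cases:
\begin{enumerate}[(a)]
\item an edge of $\delta(S)$ ends at a vertex of $S^+\setminus S$ that is not a
tip;
\item a tip has no neighbor outside $S^+$;
\item for some $f=ua$ as above, $a$ has two edges to $S$ and no partner chosen for
$f$ contains~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U\subseteq S$, every vertex on one of the curves is in $S$ or is a tip, and
all vertex partners are in $S$. So $S^+$ is a union of faces, and every edge of
$\delta(S^+)\setminus\delta(S)$ starts at a tip.

Suppose that no partner chosen for $f=ua$ contains $a$. We claim that at most one
edge at $a$ leaves $S^+$. Each curve for $f$ reaches $a$ along $f$ and leaves
through an end face. If $a$ is a $3$-vertex, one of its other two edges is on the
inner side. If $a$ is a $4$-vertex with edges $f,g_1,g_2,g_3$ in this order, then
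one inner side contains $g_1$ or both $g_2,g_3$, and the other contains $g_3$ or
both $g_1,g_2$. This proves the claim.

The claim applies to every tip with exactly one edge to $S$. Any other tip has at
least two edges to $S$ and at most two further edges. Thus no tip adds more edges
to the cut than it removes. In each of the cases (a)--(c), the number of removed
edges is strictly larger.
\end{proof}

By Lemma~\ref{lem:growth}, an inclusion-maximal light patch is closed. Together
with Lemma~\ref{lem:patch}, this gives the property on which the rest of the proof
is based:
\begin{equation}\tag{$*$}\label{eq:star}
\text{no light set contains a cycle through a vertex of a heavy cluster.}
\end{equation}

An end face of $f$ is \df{next to} a side face if the two are consecutive around
the corresponding end of $f$. Two end faces at different ends are \df{skew} if no
side face is next to both. Only edges of type $(4,4)$ have skew end faces.

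\begin{lemma}\label{lem:partners}
Let $f=uv$ be an active edge of a heavy cluster, and let $U,V$ be end faces at
$u,v$. Then $v\notin U$ and $u\notin V$, and every partner $\pi$ for $U,V$
satisfies the following.
\begin{enumerate}[(i)]
\item If $f$ has type $(3,3)$, then $\pi$ is an edge of type $(4,4)$, opposite to
$f$ on a quadrilateral face.
\item If $f$ has type $(4,3)$, then $\pi$ is an edge that is disjoint from $f$ and
contains a $4$-vertex. The side face $P$ next to $U$ and $V$ is on the inner side.
If an edge of $P$ adjacent to $f$ is active, then $P$ is a quadrilateral with
$\pi$ opposite to $f$.
\item If $f$ has type $(4,4)$ and a side face $P$ is next to $U$ and $V$, then $P$
is on the inner side and $\pi$ contains neither $u$ nor $v$.
\item If $U$ and $V$ are skew, then $\pi$ is an edge of type $(4,4)$. Either $f$
and $\pi$ lie on a triangular face, or they are disjoint and the pocket has cut
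size at most six.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in U$, a closed curve along $f$ and through $U$ bounds a small set of cut
size at most four that contains a side face of $f$. This contradicts
\eqref{eq:star}. Likewise, $u\notin V$, and no edge is parallel to $f$.

Let $i(f)$ and $o(f)$ count the other edge ends at $u$ and $v$ on the inner and the
outer side of the curve. For an edge $\pi$, define $i(\pi)$ and $o(\pi)$ in the
same way. An end at which the curve enters an end face contributes one or two to
each count.

Suppose first that $\pi$ is a vertex. If it has three outer edges, delete it from
the pocket; it lies on no inner face. In either case we obtain a set of cut size at
most $o(f)+2$ that contains a side face of $f$. By \eqref{eq:star}, $o(f)=4$. So we
are in case (iii), and its conclusion holds.

Suppose next that $\pi$ is an edge adjacent to $f$, say $\pi=ub$ with $b\in V$. As
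$\pi$ is not on $U$, the vertex $u$ has degree four, and $f$ and $\pi$ bound the
face $Q$ opposite to $U$ at $u$. Each of $u,v,b$ has at most two outer edges, and by
\eqref{eq:star} each has exactly two. Hence $v$ and $b$ are $4$-vertices with one
inner edge each, and $Q$ is on the inner side. By $3$-edge-connectivity these two
inner edges coincide, so $Q$ is a triangle. Since $Q$ is next to $V$ but not to $U$,
we are in case (iv), and its conclusion holds.

It remains to consider an edge $\pi$ disjoint from $f$. By \eqref{eq:star},
$o(f)+o(\pi)\ge6$. Let $I$ be the set of vertices strictly on the inner side. We
claim that
\begin{equation}\label{eq:count}
\text{if } o(f)+i(\pi)\le5,\text{ then } i(\pi)\ge i(f),
\text{ with strict inequality when } I\ne\emptyset.
\end{equation}
Indeed, $I\cup\{u,v\}$ is then light. By \eqref{eq:star}, every component of $H[I]$
has at most one edge to $\{u,v\}$, and hence at least two edges to $\pi$. All other
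inner edges at $u$ and $v$ end on $\pi$. This proves \eqref{eq:count}.

If $o(f)=2$, then $o(\pi)=4$ and $i(\pi)=2$. By \eqref{eq:count}, $i(f)=2$ and
$I=\emptyset$. This proves (i). It also shows that $o(f)\ge3$ for the other types,
which determines the inner side in (ii) and (iii).

In (iv), we have $i(f)=o(f)=3$. Then $o(\pi)\ge3$, and $i(\pi)\ge3$ by
\eqref{eq:count}. So both equal three, as required.

In (ii), we have $i(f)=2$ and $o(f)=3$, so $o(\pi)\ge3$ and $\pi$ contains a
$4$-vertex. If $i(\pi)=2$, then $I=\emptyset$ and $P$ is a quadrilateral. Assume
that $i(\pi)=o(\pi)=3$ and that one of the two inner edges at $f$ is active. Its
other end $w$ is in the heavy cluster. If $w\in\pi$, then \eqref{eq:count} with $f$
and $\pi$ exchanged gives a contradiction. So $w\in I$. By \eqref{eq:star}, $w$ is
not adjacent to both $u$ and $v$, and it lies on no cycle in the light set
$I\cup\pi$. Deleting $w$ from this set therefore leaves two components that have one
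edge to $w$ each. One of them avoids $\pi$ and has cut size at most two, which is
impossible.
\end{proof}

\begin{lemma}\label{lem:triangle}
In a heavy cluster, every active edge of type $(4,4)$ lies on a triangular face
together with another active edge of type $(4,4)$.
\end{lemma}

\begin{proof}
Let $f=uv$ be a counterexample, with side faces $P,Q$. Let $U_1,V_1$ be its end
faces next to $P$, and $U_2,V_2$ those next to $Q$, where $u\in U_j$ and $v\in V_j$.
By Lemma~\ref{lem:partners}, no partner of $f$ contains $u$ or $v$, and a pocket
$T$ for the skew pair $U_2,V_1$ has $d(T)\le6$. Its curve separates $P,U_1$ from
$Q,V_2$. By symmetry, assume that $P$ and $U_1$ are on the inner side.

The vertex $v$ has two outer edges and two further edges into $T$, one of which is
$f$. Thus $S=T\setminus\{v\}$ has $d(S)\le6$, and it contains $U_1$. By
Lemma~\ref{lem:patch} and \eqref{eq:star}, $S$ is a patch. Apply
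Lemma~\ref{lem:growth} to $S$, choosing the face $U_1$ for $f$. Case (c) occurs, so
$S^+$ is light. This contradicts \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:six}
Every heavy cluster $K$ is small and has $d(K)=6$.
\end{lemma}

\begin{proof}
Since $K$ is closed and heavy, it suffices to show that $K$ is small with
$d(K)\le6$.

Suppose first that $K$ contains a patch of cut size at most six, and let
$S\subseteq K$ be a maximal one. If $S\ne K$, then $S^+$ is a larger patch, and
$d(S^+)=d(S)=6$ by \eqref{eq:star}. All tips are in $K$. By maximality, $S^+$ has
vertices that are neither tips nor in $S$; let $N$ be a component of the graph they
induce. It lies strictly inside one of the pockets. As cases (a) and (b) of
Lemma~\ref{lem:growth} do not occur, all edges of $\delta(N)$ go to the at most two
tips on the curve of that pocket. There are at least three such edges, so one tip
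receives two. This tip lies on a cycle in the light set formed by $N$ and its
neighbors, contrary to \eqref{eq:star}. Hence $S=K$.

We now distinguish four cases, each excluding the previous ones.
\begin{enumerate}[(a)]
\item $K$ has an active edge of type $(4,4)$. By Lemma~\ref{lem:triangle}, $K$
contains a triangular face, which is a patch of cut size at most six.

\item $K$ has an active edge of type $(4,3)$ that is followed by an active edge on
one of its side faces. By Lemma~\ref{lem:partners}(ii), this face is a quadrilateral
contained in $K$. It has two $4$-vertices, so its cut size is at most six.

\item $K$ has an active edge of type $(4,3)$. The only active edge that can be
adjacent to it is the opposite edge at its $4$-vertex, and the same is true of that
edge. So $K$ consists of one $4$-vertex and at most two $3$-vertices, and
$d(K)\le6$.

\item All active edges of $K$ have type $(3,3)$. Being heavy, $K$ contains an active
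path $(v_1,v_2,v_3)$. The quadrilaterals given by Lemma~\ref{lem:partners}(i) for
its two edges both use the third edge at $v_2$. So $v_1,v_2,v_3$ all have a neighbor
in one cluster $K'$, which has an active edge of type $(4,4)$. Either $K'$ lies in a
closed light set, or case (a) applies to it. In both cases $K'$ lies in a small set
$X$ that is disjoint from $K$ and has $d(X)\le6$. Then $X\cup\{v_1,v_2,v_3\}$ has
cut size at most $6-3+2=5$, contrary to \eqref{eq:star}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Units}\label{sec:units}

Call a set \df{split} if it has cut size six and is the disjoint union of two
connected closed sets, each incident with three of the six cut edges. A partition
of $V(H)$ is \df{valid} if its parts are connected, closed, and small, and each part
is light, split, or a heavy cluster.

A valid partition exists. Indeed, the closed light sets cover exactly the clusters
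that are not heavy. If two of these sets $X,Y$ overlap, then
$d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y)$, so one of them can be replaced by a
difference that is again closed and light. We repeat this until the sets are
disjoint, split them into components, and add the heavy clusters, which are small
by Lemma~\ref{lem:six}.

Fix a valid partition with the fewest parts, and call its parts \df{units}. Contract
every unit and delete the loops. A \df{ribbon} is a pair of edges that bounds a face
of length two in the resulting plane graph. The other side faces of its two edges
\df{flank} the ribbon.

\begin{lemma}\label{lem:units}
The units have the following properties.
\begin{enumerate}[(i)]
\item For every unit $A$, the graph $H-A$ is connected.
\item If two distinct faces both meet a unit $A$ and both meet a second unit, then
they are the side faces of an edge of $\delta(A)$, or they flank a ribbon at $A$.
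\item No two ribbons share an edge.
\item At most three units meet both faces of a given gap. They form a row in which
consecutive units are joined by a ribbon flanked by the gap. If there are three, the
middle one has cut size four.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H-A$ were disconnected, merging its small component into $A$ would give a light
part. This proves (i). In particular, the faces between consecutive edges of
$\delta(A)$ are distinct.

Let distinct faces $U,V$ both meet the units $A$ and $B$. In the contracted graph,
draw a closed curve through $A,U,B,V$. Let $R$ be the union of the units on its small
side, and let $a\ge b$ be the numbers of edges at $A$ and at $B$ on that side. By
(i), every component of $H[R]$ is adjacent to both $A$ and $B$.

If $a>b$, then $R\neq\emptyset$ and $A\cup R$ is light. If $a=b\ge3$, then
$A\cup R\cup B$ is light, or it is split into $A\cup R$ and $B$. Both contradict
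minimality. If $a=b=1$, then $R$ is empty by $3$-edge-connectivity. If $a=b=2$, then
$R$ is empty, or it is connected with cut size four and hence a single unit. This
proves (ii).

Two ribbons with a common edge would give three consecutive edges between two units,
that is, $a=b=3$. This proves (iii).

For (iv), we have $a=b=2$, since $U$ and $V$ share no edge. Choose $A$ and $B$ so
that $A\cup R\cup B$ is maximal. A further unit meeting $U$ and $V$ would divide the
other side of the curve into two parts, one of them small, and so give a larger
choice.
\end{proof}

By Lemma~\ref{lem:units}(iii), a unit has at most three ribbons. The following lemma
identifies the units that use all three.

\begin{lemma}\label{lem:three}
Let $K$ be a unit with three ribbons, each flanked by a gap that is spanned by a
vertex or an active edge of $K$. Then $K$ is a triangular face. Within $K$, each of
the three gaps is spanned only by one edge of the triangle, and every $x\in\cK$ has
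the same value on the three edges.
\end{lemma}

\begin{proof}
Let $O_1,R_1,O_2,R_2,O_3,R_3$ be the six faces around $K$, where $R_j$ lies between
the two edges of a ribbon. No two of $O_1,O_2,O_3$ share an edge. By
Lemma~\ref{lem:units}(ii),
\begin{equation}\label{eq:outside}
\parbox{0.85\linewidth}{two faces that both meet $K$ and both meet a second unit
either share an edge of $\delta(K)$ or are among $O_1,O_2,O_3$.}
\end{equation}

Suppose that $K$ is split. By planarity, the three cut edges of each half are
consecutive, so some ribbon has one edge from each half. One of its flanking faces
meets only the first half, and the other meets only the second. As the halves are
closed, no vertex or active edge of $K$ spans this gap. Hence $K$ is a heavy
cluster. We proceed in five steps.

\emph{Step 1: no active edge of $K$ on a face $O_j$ contains a $4$-vertex.}
Otherwise, let $U,V$ be the end faces of such an edge that are next to $O_j$. By
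Lemma~\ref{lem:partners}, $O_j$ is on the inner side for every partner. If some
partner lies in $K$, then the connected graph $H-K$ is entirely on the outer side,
although it meets $O_j$. So no partner lies in $K$, and in particular $U$ and $V$
share no edge of $\delta(K)$. By \eqref{eq:outside}, $U$ is one of $O_1,O_2,O_3$. But
$U$ shares an edge with $O_j$, a contradiction.

\emph{Step 2: $R_1$ meets $K$ in a single active edge.}
No vertex of $K$ spans $\{O_1,O_2\}$, since by Step~1 it would have no active edge.
So an active edge $f=pq$ spans this gap, with $p\in O_1$ and $q\in O_2$. Draw a closed
curve along $f$, through $O_2$, across the two edges of the ribbon, and through
$O_1$. On one side it has a set $I\subseteq K$; regard this side as inner.

If $o(f)\le3$, then the proof of \eqref{eq:count}, with the two ribbon edges in place
of the inner edges at $\pi$, gives $i(f)=2$ and $I=\emptyset$. If $o(f)=4$, then
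$i(f)=2$, and both inner edges are inactive by Step~1. As $K$ is a cluster, again
$I=\emptyset$. Thus the ribbon edges end at $p$ and $q$, and $R_1\cap K=\{p,q\}$.

Let $P$ be the other side face of $f$, and let $g_p,g_q$ be its edges adjacent to $f$
at $p,q$. By Step~1, no edge at $p$ or $q$ other than $f,g_p,g_q$ is active.

\emph{Step 3: $f$ has type $(4,4)$.}
Suppose that $q$ is a $3$-vertex. Then $K\ne\{p,q\}$, so $g_p$ or $g_q$ is active. Let
$g$ be an active one of them. It has $R_1$ as an end face. By
Lemma~\ref{lem:partners}, it has an end face $V$ at its other end for which the
partners are edges containing a $4$-vertex; for type $(4,4)$, take the skew one. The
faces $R_1$ and $V$ are disjoint, so by \eqref{eq:outside} such a partner lies in $K$.
It contains $p$ or $q$, and hence it is the other one of $g_p,g_q$.

So both edges are active. Taking $g=g_p$ shows that $g_q$ contains a $4$-vertex. But
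$g_q$ lies on $O_2$, contrary to Step~1. The same argument applies to $p$.

\emph{Step 4: $K$ is a triangle.}
By Lemma~\ref{lem:triangle}, $P$ is a triangle $pqb$ of $4$-vertices of $K$. Suppose
that $K\ne P$. Then some active edge $bc$ leaves $P$. It has $P$ as an end face, and as
in Step~3 it has a partner that is an active edge leaving $P$. This can only be the
fourth edge $bc'$ at $b$. By Lemma~\ref{lem:partners}, $bcc'$ is a triangular face of
$4$-vertices.

Now pair $P$ with the end face at $c$ that is not skew to it. By
Lemma~\ref{lem:partners}(iii), the partner avoids $b$, so it is the vertex $p$ or $q$.
The pocket contains the side face of $bc$ next to $P$. The same holds for $bc'$. In the
union of the two triangles and the two pockets, no edge leaves $b$, and at most one
edge leaves each of $p,q,c,c'$. This contradicts \eqref{eq:star}.

\emph{Step 5: the three edges have the same value.}
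The faces $R_1,R_2,R_3$ are now the side faces of $pq,qb,bp$ other than $P$, and
$O_1,O_2,O_3$ are opposite to $P$ at $p,q,b$. Within $K$, the gap $\{O_1,O_2\}$ is
spanned only by $pq$, and similarly for the other two. By \eqref{eq:outside},
$\{O_1,R_2\}$ is a gap spanned by no vertex and by no active edge other than $pq$ and
$pb$. So \eqref{eq:gap} gives $x_{pq}=x_{pb}$, and by symmetry $x_{pq}=x_{qb}$.
\end{proof}

We can now assemble the decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the units above as subsets of $V(G)$. They are closed, which gives (i).

We first choose the values $y$ in Lemma~\ref{lem:equations} so that each is a linear
function of boundedly many coordinates of $x$. Link two $4$-vertices if they span a
common gap, and consider the connected classes of this relation. As a system in $y$,
equations \eqref{eq:vertex} and \eqref{eq:gap} split over these classes.

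Each class has at most $s$ vertices. To see this, let two of its vertices span a gap
$\{U,V\}$. A closed curve through them, $U$, and $V$ bounds a small set $T$, which
includes the two vertices. Cho&#111;se the two vertices so that $T$ is maximal. As in
Lemma~\ref{lem:units}(iv), $T$ contains all vertices spanning $\{U,V\}$. Any other gap
spanned by a vertex of $T$ has a face contained in $T$, so all vertices spanning it lie
in $T$ as well. Thus $T$ contains the class.

By Lemma~\ref{lem:units}(iv), every gap is spanned by $O(s)$ active edges. The system
of one class therefore involves $O(s^2)$ coordinates of $x\in\cK$, and it has a
solution $y(x)$ that is linear in these coordinates.

For a unit $A$ and a gap $h$, let $p_{A,h}(x)$ be the part of the sum \eqref{eq:gap}
contributed by the vertices and active edges of $A$. Consider the row of units of $h$.
If it has one unit, its contribution is zero. If it is $(A,B)$, then
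$p_{A,h}=p_{B,h}$, and we assign this function to the ribbon of the row. If it is
$(A,B,C)$, then $p_{B,h}=p_{A,h}+p_{C,h}$; we assign $p_{A,h}$ to the first ribbon and
$p_{C,h}$ to the second. These functions, with $x=t+\one_M$, are the bits. Each depends
on $O(s^2)$ coordinates and belongs to the two units of its ribbon. In all cases,
$p_{A,h}$ is the sum of the bits of $A$ that come from $h$.

For (ii), a unit with three nonconstant bits has three ribbons and cut size six. It is
therefore an end of each of the three rows, and contributes to each of the three gaps.
By Lemma~\ref{lem:three}, its three bits coincide.

For (iii), let $x^A=t^A+\one_M$. Use the values of $x^A$ and $y(x^A)$ inside each unit
$A$, and zero on the remaining edges. Equation \eqref{eq:vertex} holds because it
involves only one unit and inactive edges. Equation \eqref{eq:gap} holds because every
bit of the gap is contributed twice, with the same value. Lemma~\ref{lem:equations}
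completes the proof.
\end{proof}

\section{Subcubic String Graphs Are Recognizable in Polynomial Time}\label{sec:algo}

The units of Theorem~\ref{thm:structure} are defined from an embedding that the
algorithm does not know. We therefore build a formula that has a variable for every
possible bit and clauses for every possible unit.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that decides whether a subcubic graph has a
planarizing matching avoiding a prescribed set of edges. In particular, subcubic string
graphs can be recognized in polynomial time.
\end{theorem}

Let $G$ be $s$-solid, and let $k$ be as in Theorem~\ref{thm:structure}. Call $t\in\cS$
\df{good on} $X\subseteq E(G)$ if $\{e\in X:t_e=1\}$ is a matching that avoids $L$. For
$Y\subseteq E(G)$, write $t(Y)=\sum_{e\in Y}t_e$.

The formula $\Phi(L)$ has a variable $z_Y$ for every set $Y$ of at most $k$ edges.
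Consider every set $X$ of at most $3s+2k$ edges, all $Y,Y'\subseteq X$ of size at most
$k$, and all $\alpha,\alpha'\in\F$. If no vector of $\cS$ that is good on $X$ has
$t(Y)=\alpha$ and $t(Y')=\alpha'$, we add the clause
\[
z_Y\ne\alpha\ \lor\ z_{Y'}\ne\alpha'.
\]
For fixed $s$, this 2-SAT formula can be constructed by Gaussian elimination, and
solved~\cite{APT79}, in polynomial time.

\begin{lemma}\label{lem:formula}
Let $G$ be an $s$-solid string graph. For every $L$, the formula $\Phi(L)$ is satisfiable
if and only if $(G,L)$ has a solution.
\end{lemma}

\begin{proof}
The indicator vector $t$ of an inclusion-minimal solution lies in $\cS$ by
Lemma~\ref{lem:system}, and it is good on every set. So $z_Y=t(Y)$ satisfies $\Phi(L)$.

Conversely, take a satisfying assignment. Every bit has the form $t(Y)+c$ with
$|Y|\le k$; give it the value $z_Y+c$. The clauses guarantee that a constant bit receives
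its constant value, and that bits which are equal on $\cS$ receive equal values.

For a unit $A$, select one bit for each of its at most two nonconstant functions. Let $X$
consist of the edges inside $A$ and the sets $Y$ of the selected bits. The clauses for $X$
provide a vector $t^A\in\cS$ that is good on $X$ and gives these bits, and hence all bits
of $A$, their assigned values. By Theorem~\ref{thm:structure}(iii), the vectors $t^A$
combine to a vector of $\cS$. Its support is a matching that avoids $L$, and it is
planarizing by Lemma~\ref{lem:system}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:3con}, it suffices to decide the property that $G$ is simple, cubic, and
$3$-edge-connected and that $(G,L)$ has a solution. This property is expressible in monadic
second-order logic: we quantify over $M$ and forbid models of $K_5$ and $K_{3,3}$ in which
no edge of $M$ leaves a branch set.

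Apply Fact~\ref{fact:lrsz} with $c=12$, and let $s_0$ be the resulting constant. In an
$(s_0,12)$-unbreakable graph, every cut with at most $12$ edges has a side with at most
$s=s_0+12$ vertices. Graphs with at most $200s$ vertices are handled by exhaustive search,
so we may assume that $G$ is $s$-solid.

Go through the edges one by one, and add an edge $e$ to $L$ whenever $\Phi(L\cup\{e\})$ is
satisfiable. At the end, accept if and only if the unlocked edges form a planarizing
matching.

An accepted instance clearly has a solution. Suppose that the input has a solution. Then $G$
is a string graph, and by Lemma~\ref{lem:formula} the instance remains solvable throughout.
A solution for the final set $L$ contains every unlocked edge $e$, since otherwise $e$ would
have been locked when it was tested. So the unlocked edges form a solution, and the algorithm
accepts. The last claim follows from Fact~\ref{fact:cef} with $L=\emptyset$.
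\end{proof}

\section{Discussion}\label{sec:disc}

How fast can subcubic string graphs be recognized? Our formula has $n^{O(s^2)}$ clauses, and
Fact~\ref{fact:lrsz} gives no explicit value of $s$. An algorithm that finds the units
directly and handles nested small cuts by itself might have a modest exponent. We do not know
whether linear time is possible, as it is for planarity.

Chudnovsky, Eppstein, and Fischer~\cite{CEF25} also ask whether there are infinitely many
subcubic graphs that are minimal non-string graphs under induced minors. We leave this
question open. Long contradictory chains of the binary constraints in
Theorem~\ref{thm:structure} are natural candidates.

\end{document}
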